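# A short proof of the Comets–Popov shape theorem for branching random walks in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comets and Popov proved that the set of sites visited by a recurrent branching random walk in an i.i.d. environment on $\mathbb Z^d$ has a deterministic convex limit shape. We give a short, self-contained proof under the original hypotheses. It works in all dimensions at once and needs no moment assumption on the offspring. We show that, up to a time error $O(\log n)$, the visited set is a ball for an explicit directed distance that depends only on the environment. Kingman's theorem applies to this distance directly. The recurrence/transience dichotomy, and its dependence only on the support of the environment law, follow from the same lemmas.

## 1. Introduction

### The model and the theorem

Write $|x|$ for the $\ell^1$ norm and put $\mathcal E=\{\pm e_1,\dots,\pm e_d\}$. Fix a finite set $\mathfrak A$ with $\mathcal E\subset\mathfrak A\subset\mathbb Z^d$, and let $L=\max_{a\in\mathfrak A}|a|$. Let $\mathcal V$ be the set of nonzero vectors $v\in\mathbb Z_+^{\mathfrak A}$, and let $\mathcal M$ be the set of probability measures on $\mathcal V$. The *environment* $\omega=(\omega_x)_{x\in\mathbb Z^d}$ is an i.i.d. family with marginal law $Q$ on $\mathcal M$. Its law and expectation are denoted by $\mathbb P$ and $\mathbb E$.

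Given $\omega$, at each time step every particle acts independently: a particle at $x$ draws $v$ from $\omega_x$ and is replaced by $v_a$ particles at $x+a$, for each $a\in\mathfrak A$. Let $\eta_n(y)$ be the number of particles at $y$ at time $n$. Let $P^x_\omega$ and $E^x_\omega$ refer to the process started from one particle at $x$. Let $\mathbf P$ be the joint law of the environment and the process started at $0$.

The conditions of [5] are the following. **Conditions B and E are assumed throughout.**

- **B** (branching): $\mathbb P\big(\omega_0\{v:\sum_a v_a\ge2\}>0\big)>0$.
- **E** (ellipticity): almost surely, $\omega_0\{v:v_a\ge1\}>0$ for all $a\in\mathcal E$.
- **UE** (uniform ellipticity): for some $\varepsilon_0>0$, almost surely $\omega_0\{v:v_a\ge1\}\ge\varepsilon_0$ for all $a\in\mathcal E$.
- **A** (aperiodicity): $\mathbb P\big(\omega_0\{v:v_a\ge1\}>0\big)>0$ for some $a\in\mathfrak A$ with $|a|$ even.

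Let $I$ be the event that the origin is visited infinitely often. The walk is *recurrent* if $P^0_\omega(I)=1$ for $\mathbb P$-a.e. $\omega$. Define
$$
\bar B_n=\{y:\eta_n(y)\ge1\},\qquad B_n=\bigcup_{m\le n}\bar B_m,\qquad \tilde B_n=\bigcap_{m\ge n}\bar B_m ,
$$
so that $\tilde B_n\subset\bar B_n\subset B_n$. For $x\in\mathbb R^d$, let $[x]$ be the lattice point with $x\in[x]+(-\frac12,\frac12]^d$. For $S\subset\mathbb Z^d$, put $\mathfrak F(S)=\{x\in\mathbb R^d:[x]\in S\}$.

**Theorem 1** (Comets–Popov). *Let $d\ge1$. Suppose that the walk is recurrent and UE holds. There is a deterministic compact convex set $B\subset\mathbb R^d$, with $0$ in its interior, such that $\mathbf P$-a.s., for every $\varepsilon\in(0,1)$ and all large $n$,*
$$
(1-\varepsilon)B\subset \frac{\mathfrak F(B_n)}n\subset(1+\varepsilon)B .
$$
*If A also holds, the same is true for $\bar B_n$ and $\tilde B_n$, with the same $B$.*

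This is Theorem 1.6 in the arXiv version of [5], whose numbering we follow, and Theorem 1.10 in the journal version.

### Previous proofs

The proof in [5] applies subadditivity to the hitting times of the particle system. For $d\ge2$ it uses:

- a construction of "recurrent seeds";
- an annealed tail bound for hitting times;
- a coupling of processes with different starting points;
- a linear growth estimate, obtained from a multitype branching process;
- a law of large numbers for a non-stationary sequence, which is then inserted into the proof of Liggett's subadditive theorem.

For $d=1$ the hitting times can have infinite annealed mean. A separate argument is needed there, with an environment-dependent number of initial particles.

Comets and Popov gave a second approach in [6]. They prove a shape theorem for the set of reachable sites, construct a growth exponent for the mean local population, and show that the actual population has the same exponent. This gives more information, and it covers transient walks and finitely dependent environments. It assumes that the mean offspring number is uniformly bounded, which Theorem 1 does not.

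I know of no other proof for this model. Shape theorems for homogeneous branching random walks go back to Biggins [3]. For periodic branching Brownian motion, and a recent account of the literature, see [1].

### What is new

Put $u_s(x,y)=P^x_\omega(\eta_s(y)\ge1)$. For a constant $c>0$, define
$$
D(x,y)=\min_{s\in\mathbb Z_+}\Big\{s+\frac1c\log\frac1{u_s(x,y)}\Big\},\qquad W(t)=\{y\in\mathbb Z^d:D(0,y)\le t\}.\tag{1}
$$
The idea is this. Suppose that the origin holds $e^{ct}$ particles at time $t$. A journey of duration $s$ and success probability $u$ becomes likely once there are $1/u$ particles to attempt it, which takes time $c^{-1}\log(1/u)$. So $D$ is the least possible sum of travel time and waiting time.

**Theorem 2.** *Suppose that the walk is recurrent; UE is not needed. There is a deterministic $c>0$ such that, with $h_n=\frac{d+2}{c}\log n$, $\mathbf P$-a.s. for all large $n$,*
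$$
W(n-h_n-1)\subset B_n\subset W(n+h_n).
$$
*If A holds, then also $W(n-h_n)\subset\tilde B_n$ for all large $n$.*

The function $D$ depends only on the environment. It is stationary, satisfies the triangle inequality, and is Lipschitz under UE. Theorem 1 therefore follows from the textbook form of Kingman's theorem. No tail estimate for hitting times, coupling, multitype process or distinction between dimensions is needed.

To my knowledge, Theorem 2 and this proof of Theorem 1 are new. For a different, one-dimensional model, sharper fluctuation bounds are known [4].

Several ingredients are borrowed:

- Lemma 3 is essentially one direction of Müller's spectral radius criterion, and uses the embedded Galton–Watson process of [7, 9].
- Searching unexplored territory for a supercritical patch, as in Lemma 4, is the seed idea of [5]. That paper also offsets small probabilities by exponentially many particles.
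- Applying subadditivity to logarithms of quenched probabilities follows Sznitman [10] and Zerner [11]; see also [6].

None of these results is assumed below. Apart from elementary probability, we use only two classical facts.

**(GW)** A Galton–Watson process with offspring mean at most $1$ dies out a.s., unless the offspring number is a.s. $1$. If the mean exceeds $\gamma>1$, then with positive probability its generation sizes satisfy $Z_j\ge\gamma^j$ for all large $j$.

See [2, Chapter I]. The second statement allows an infinite mean. Indeed, truncate the offspring number so that it is bounded and has mean $m>\gamma$. Then $Z_j/m^j$ is an $L^2$-bounded martingale, so its limit has mean $1$.

**(K)** (Kingman [8].) Let $\theta$ be an ergodic probability-preserving map. If $f_n\ge0$ are integrable and $f_{n+m}\le f_n+f_m\circ\theta^n$, then $f_n/n$ converges a.s. to the constant $\lim_n\mathbb Ef_n/n$.

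## 2. Elementary facts

Distinct particles alive at the same time have independent futures under $P^0_\omega$. Hence, given the history up to time $t$,
$$
\eta_{t+s}(y)\ \text{ stochastically dominates }\ \mathrm{Bin}\big(\eta_t(x),u_s(x,y)\big).\tag{2}
$$
Following a single particle gives
$$
u_{s+t}(x,z)\ge u_s(x,y)\,u_t(y,z).\tag{3}
$$
Thus $u_{|x-y|}(x,y)>0$ by E, and $u_{|x-y|}(x,y)\ge\varepsilon_0^{|x-y|}$ under UE. Also, $u_s(x,y)=0$ if $|x-y|>Ls$. Here and below we discard null sets of environments.

Set $p=1$ if A holds, and $p=2$ otherwise. Then
$$
\{n:u_n(0,0)>0\}\ \text{ is contained in }p\mathbb Z\text{ and contains all large multiples of }p.\tag{4}
$$
Indeed, by E the set contains all even $n\ge0$. If A fails, every possible jump changes the parity of $|x|$. If A holds, some site $w$ has $u_1(w,w+a)>0$ with $|a|$ even. By (3), the set then contains the odd number $|w|+1+|w+a|$, and hence all larger integers.

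## 3. Exponentially many particles at the origin

Let $m_k(z)=E^z_\omega\,\eta_k(z)\in[0,\infty]$.

**Lemma 3.** *For $\mathbb P$-a.e. $\omega$, if $P^0_\omega(I)>0$, then $m_k(0)>1$ for some $k\ge1$.*

*Proof.* Call a particle at $0$ a *$j$-th return* if exactly $j$ of its strict ancestors were at $0$. The numbers of $j$-th returns, $j\ge0$, form a Galton–Watson process. Its offspring variable $N\le\infty$ is the number of first returns.

By B, there is a site $w$ at which branching is possible. By E, with positive probability a line of descent follows a shortest nearest-neighbour path from $0$ to $w$, splits there, and two of the resulting lines reach $0$. So $P^0_\omega(N\ge2)>0$. If $E^0_\omega N\le1$, then (GW) would give $P^0_\omega(I)=0$. Hence $E^0_\omega N>1$.

Let $f_n$ be the expected number of first returns at time $n$. Since $\sum_nf_n>1$, there is $\lambda\in(0,1)$ with $F:=\sum_nf_n\lambda^n>1$. Splitting each line of descent at its visits to $0$ gives
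$$
\sum_{n\ge0}m_n(0)\lambda^n=\sum_{j\ge0}F^j=\infty .
$$
So the sequence $m_n(0)$ is unbounded. ∎

**Lemma 4.** *Suppose that $\mathbb P(m_k(0)>1)>0$ for some $k\ge1$. Then there is a deterministic $c>0$ such that $\mathbf P$-a.s.*
$$
\eta_n(0)\ge e^{cn}\quad\text{for all large multiples }n\text{ of }p.
$$

*Proof.* Choose $c>0$ such that $\gamma=e^{2ck}$ satisfies $\mathbb P(m_k(0)>\gamma)>0$. Define
$$
G_{z,t}=\{\eta_{t+jk}(z)\ge\gamma^j\text{ for all }j\ge0\},\qquad G=\bigcup_{z\in\mathbb Z^d,\ t\ge0}G_{z,t}.
$$
If $G$ occurs for the descendants of one particle, it occurs for the whole process.

*Step 1: a lower bound for $P^x_\omega(G)$ that uses only a half-space.* Start the process at $z$, and at times $k,2k,\dots$ delete all particles not at $z$. The numbers $Z_j$ of particles remaining at times $jk$ form a Galton–Watson process with mean $m_k(z)$. Let $g(z)$ be the probability that $Z_j\ge\gamma^j$ for all large $j$. Then $P^z_\omega(G)\ge g(z)$, and $\mathbb P(g(z)>0)>0$ by (GW). Moreover, $g(z)$ depends only on the environment within distance $R=kL$ of $z$.

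For $a\in\mathcal E$, first taking $R$ steps in direction $a$ gives
$$
P^x_\omega(G)\ge\varphi(x,a):=g(x+Ra)\prod_{i=0}^{R-1}u_1\big(x+ia,\,x+(i+1)a\big).
$$
The variable $\varphi(x,a)$ depends only on the environment in the half-space $\{y:y\cdot a\ge x\cdot a\}$. Its mean does not depend on $x$, and by E,
$$
\delta:=\min_{a\in\mathcal E}\mathbb E\,\varphi(0,a)>0 .
$$

*Step 2: $\mathbf P(G)=1$.* Fix $n$ and an event $H\in\sigma(\eta_0,\dots,\eta_n)$. Let $\tau>n$ be the first time at which some particle lies outside $\Lambda=[-Ln,Ln]^d$. This time is a.s. finite, by E and because $\Lambda$ has finitely many sites and the population never dies out.

At time $\tau$, choose by a fixed rule an occupied site $x$ and a direction $a\in\mathcal E$ with $x\cdot a>Ln$. Let $H_{x,a}$ be the event that $H$ occurs and the pair $(x,a)$ is chosen. The probability $P^0_\omega(H_{x,a})$ depends only on the environment inside $\Lambda$, while $\varphi(x,a)$ depends only on the environment outside $\Lambda$. So the two are independent. By the strong Markov property at $\tau$,
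$$
\mathbf P(G\cap H)\ \ge\sum_{x,a:\ x\cdot a>Ln}\mathbb E\big[P^0_\omega(H_{x,a})\,\varphi(x,a)\big]\ \ge\ \delta\,\mathbf P(H).
$$
By the monotone class theorem, $\mathbf P(G\cap H)\ge\delta\,\mathbf P(H)$ for every $H\in\sigma(\eta_0,\eta_1,\dots)$. Taking $H=G^c$ gives $\mathbf P(G^c)=0$.

*Step 3: moving the particles to the origin.* Fix $\omega$ and a triple $(z,t,r)$ with $q:=u_r(z,0)>0$. By (2) and Chebyshev's inequality,
$$
P^0_\omega\Big(\eta_{t+jk}(z)\ge\gamma^j,\ \ \eta_{t+r+jk}(0)<\tfrac12q\gamma^j\Big)\le\frac4{q\gamma^j}.
$$
This is summable in $j$, and $\frac12q\gamma^j\ge e^{c(t+r+jk)}$ for large $j$. By Borel–Cantelli, almost surely, for all such triples at once,
$$
G_{z,t}\ \text{ implies }\ \eta_n(0)\ge e^{cn}\ \text{ for all large }n\in t+r+k\mathbb Z.\tag{5}
$$

By Step 2, some $G_{z,t}$ occurs. Then $\eta_t(z)\ge1$, so a.s. $u_t(0,z)>0$. By (3) and (4), $t+|z|$ is a multiple of $p$, and $u_r(z,0)>0$ whenever $r-|z|$ is a large multiple of $p$. Hence in (5) we may take $t+r$ to be any large multiple of $p$. Taking $k$ consecutive such multiples gives finitely many progressions that cover $p\mathbb Z$. ∎

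## 4. Proof of Theorem 2

By recurrence and Lemma 3, the hypothesis of Lemma 4 holds. Use the constant $c$ of Lemma 4 in (1), and fix $\omega$.

The minimum in (1) is attained, because the $s$-th term is at least $s$ and some term is finite. Let $s(y)$ be the smallest minimiser for $D(0,y)$. Then
$$
u_s(0,y)\le e^{c(s-D(0,y))}\ \text{ for all }s,\quad\text{with equality at }s=s(y),\tag{6}
$$
and $|y|/L\le s(y)\le D(0,y)$. In particular, both $B_n$ and $W(n)$ lie in $\{y:|y|\le Ln\}$, a set with $O(n^d)$ points.

*Outer bound.* If $D(0,y)>n+h_n$, then by (6),
$$
P^0_\omega(y\in B_n)\le\sum_{s=0}^nu_s(0,y)\le\frac{e^{-ch_n}}{1-e^{-c}}=\frac{n^{-d-2}}{1-e^{-c}} .
$$
Thus $P^0_\omega\big(B_n\not\subset W(n+h_n)\big)=O(n^{-2})$, and Borel–Cantelli gives the outer inclusion.

*Inner bound.* Let $y\in W(n-h_n)$, and put $t=n-s(y)\ge h_n$. By (2) and the equality in (6),
$$
P^0_\omega\big(\eta_t(0)\ge e^{ct},\ \eta_n(y)=0\big)\le\exp\big(-e^{ct}u_{s(y)}(0,y)\big)=\exp\big(-e^{c(n-D(0,y))}\big)\le\exp(-n^{d+2}).
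$$
This is summable over $n$ and $y\in W(n-h_n)$, so a.s. only finitely many of these events occur. Since $t\ge h_n\to\infty$, Lemma 4 shows that a.s., for all large $n$,
$$
y\in W(n-h_n)\ \text{ and }\ n-s(y)\in p\mathbb Z\quad\Longrightarrow\quad\eta_n(y)\ge1.\tag{7}
$$

If $y\in W(n-h_n-1)$, then (7) applies at time $n$ or at time $n-1$, so $y\in B_n$.

If A holds, then $p=1$. Since $m-h_m$ is increasing for large $m$, (7) applies to each $y\in W(n-h_n)$ at every time $m\ge n$. Hence $W(n-h_n)\subset\tilde B_n$. ∎

## 5. Proof of Theorem 1

Let $C=1+c^{-1}\log(1/\varepsilon_0)$. By (3), the bound on the jumps, and UE,
$$
D(x,z)\le D(x,y)+D(y,z),\qquad \frac{|x-y|}L\le D(x,y)\le C|x-y| .\tag{8}
$$
In particular, $y\mapsto D(0,y)$ is $C$-Lipschitz.

For $x\in\mathbb Z^d\setminus\{0\}$, the shift of the environment by $x$ is ergodic. So (K), with $f_n=D(0,nx)$, gives
$$
\frac{D(0,nx)}n\longrightarrow\mu(x):=\lim_{n\to\infty}\frac{\mathbb ED(0,nx)}n\qquad\mathbb P\text{-a.s.}\tag{9}
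$$
This also holds for $x=0$, with $\mu(0)=0$. Clearly $\mu(jx)=j\mu(x)$ for $j\in\mathbb Z_+$. Taking expectations in (8) gives
$$
\mu(x+y)\le\mu(x)+\mu(y),\qquad |x|/L\le\mu(x)\le C|x| .
$$
Thus $\mu$ extends, by homogeneity to $\mathbb Q^d$ and then by continuity, to a convex, positively homogeneous, $C$-Lipschitz function on $\mathbb R^d$ with the same bounds. The set
$$
B=\{x\in\mathbb R^d:\mu(x)\le1\}
$$
is therefore deterministic, compact and convex, and has $0$ in its interior.

Next we make (9) uniform in the direction. Fix an integer $M\ge1$. For $y\in\mathbb Z^d\setminus\{0\}$, put $n=\lceil|y|/M\rceil$ and $x=[y/n]$. Then $|x|\le M+d$ and $|y-nx|\le dn$, so
$$
|D(0,y)-\mu(y)|\le|D(0,nx)-n\mu(x)|+2Cdn .
$$
Only finitely many $x$ occur here. Hence (9) gives $\limsup_{|y|\to\infty}|D(0,y)-\mu(y)|/|y|\le2Cd/M$ a.s. Since $M$ is arbitrary, this limit is $0$. As $\mu$ is Lipschitz, it follows that a.s.
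$$
\sup_{x\in\mathbb R^d:\ |x|\le Ln+d}\big|D(0,[x])-\mu(x)\big|=o(n).\tag{10}
$$

Work on the event of probability one on which (10) and the conclusions of Theorem 2 hold. Let $\varepsilon\in(0,1)$, and let $n$ be large.

- If $x\in(1-\varepsilon)nB$, then $|x|\le Ln$ and $D(0,[x])\le(1-\varepsilon)n+o(n)\le n-h_n-1$. So $[x]\in B_n$, and under A also $[x]\in\tilde B_n$.
- If $[x]\in B_n$, then $|x|\le Ln+d$ and $\mu(x)\le n+h_n+o(n)\le(1+\varepsilon)n$. So $x\in(1+\varepsilon)nB$.

Since $\tilde B_n\subset\bar B_n\subset B_n$, all the assertions of Theorem 1 follow. ∎

## 6. The dichotomy as a by-product

Lemmas 3 and 4 also give Propositions 1.1 and 1.2 and Theorem 1.1 of [5], under B and E alone. Give $\mathcal M$ the weak topology, which is the topology of pointwise convergence on $\mathcal V$.

**Corollary 5.** *If $\mathbb P(m_k(0)>1)>0$ for some $k$, then $P^x_\omega(I)=1$ for all $x$ and $\mathbb P$-a.e. $\omega$. Otherwise, $P^x_\omega(I)=0$ for all $x$ and $\mathbb P$-a.e. $\omega$. Which case holds depends only on $\operatorname{supp}Q$.*

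*Proof.* In the first case, take $c$ from Lemma 4. By (2), for every $y$,
$$
P^0_\omega\big(\eta_n(0)\ge e^{cn},\ \eta_{n+|y|}(y)=0\big)\le\exp\big(-e^{cn}u_{|y|}(0,y)\big).
$$
This is summable in $n$. So by Lemma 4, every site is $\mathbf P$-a.s. visited infinitely often. Translation invariance gives the claim.

In the second case, Lemma 3 gives $0=P^0_\omega(I)\ge u_{|x|}(0,x)\,P^x_\omega(I)$, so $P^x_\omega(I)=0$.

Finally, summing over paths $0=x_0,x_1,\dots,x_k=0$ with steps in $\mathfrak A$, and with the convention $0\cdot\infty=0$,
$$
m_k(0)=\sum_{(x_i)}\ \prod_{i=0}^{k-1}\ \sum_{v\in\mathcal V}v_{x_{i+1}-x_i}\,\omega_{x_i}(v).
$$
Expanding the product writes $m_k(0)$ as a countable sum of nonnegative continuous functions of $(\omega_x)_{|x|\le kL}$. Hence $\{m_k(0)>1\}$ is open in a finite power of the separable metrizable space $\mathcal M$. It has positive probability if and only if it meets the corresponding power of $\operatorname{supp}Q$. ∎
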